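\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\head}[1]{\medskip\centerline{\bf #1}\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Tr}{Tr}

\title{Intersection Poincar\'e polynomial of the moduli spaces of parahoric bundles}
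\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the intersection Betti and Hodge numbers of the moduli spaces of semistable parabolic, or parahoric, $G$-bundles on a curve. Here $G$ is any connected reductive group, or any twisted form of a simply connected semisimple group. The weights, the degree and the genus are arbitrary, and stable bundles need not exist. The formula is a finite sum over Levi subgroups, with coefficients built from toric $g$-polynomials that do not depend on the genus. We tabulate the result for a symplectic group and for a ramified unitary group.
\end{abstract}

\section{Introduction}

Holla [H, Theorem 5.23] found a closed formula for the Poincar\'e polynomial of the moduli space of parabolic vector bundles with fixed determinant on a curve, assuming that every semistable bundle is stable. We remove this assumption and allow other structure groups. The moduli space is then singular in general, and we compute its intersection cohomology, not its ordinary cohomology. Our main result, Theorem \ref{main} with Corollary \ref{allG}, gives the intersection Hodge numbers of the moduli spaces of
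\begin{itemize}
\item semistable parabolic or parahoric $G$-bundles, for every connected reductive group $G$;
\item semistable torsors under every parahoric Bruhat--Tits group scheme whose generic fibre is semisimple and simply connected, split or not.
\end{itemize}
There is no condition on the weights, the degree or the genus.

Holla's formula descends from the recursions of Harder--Narasimhan [H-N], Desale--Ramanan [D-R] and Atiyah--Bott [A-B], from their parabolic versions [N], [F-S], and from Zagier's inversion [Z]. For $G$-bundles without parabolic structure the recursion was solved by Laumon and Rapoport [L-R], and for Hodge numbers by Liu and Schaffhauser [L-S]. When strictly semistable bundles exist, these results concern the moduli stack rather than the moduli space.

Kirwan [Kir] gave a procedure, by successive blow-ups, for finding the intersection Betti numbers of a singular quotient. Formulas for vector bundles are due to Mozgovoy--Reineke [M-R] and Meinhardt [Me]; see also [F-S-T]. The closest earlier result is that of Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u adurariu [BDIKP], who obtain a recursion for $G$-bundles without parabolic structure. Like [Me], their theorem requires the deformation spaces of polystable objects to be symmetric. This fails for parabolic bundles, since $\mathrm{Ext}^1(E,F)$ and $\mathrm{Ext}^1(F,E)$ can have different dimensions for stable $E,F$ of the same parabolic slope.

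To dispense with symmetry we compare the moduli space with a quotient by a maximal torus, as Ellingsrud--Str{\o}mme [E-S], Brion [Br] and Martin [Ma] did for quotients without strictly semistable points. The torus quotient has toric singularities, which are governed by Stanley's $g$-polynomials [Sta]. Such polynomials for roots of type A were studied in [S-T].

Section 2 fixes the notation. Section 3 computes the cohomology of the stack of all bundles, with the action of a relative Weyl group, and gives the recursion for the semistable part. Section 4 passes from a quotient stack to its quotient variety, in a general setting. Section 5 solves the recursion and proves the closed formula. Section 6 and the appendix contain examples and tables.

\section{Basic definitions and notations}

\head{Groups}

We work over $\C$, and cohomology has rational coefficients. Let $G$ be a connected reductive group with a pinning. Write $T$ for its maximal torus, $\Lambda=X_*(T)$, $\Delta$ for the simple roots, $W$ for the Weyl group and $\eps$ for the sign character. Let $\Theta$ be a finite group of pinned automorphisms of $G$. We assume that
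\begin{equation}\label{perm}
\Lambda\text{ has a basis, permuted by $\Theta$, containing the simple coroots.}
\end{equation}
This holds if $G$ is semisimple and simply connected. It also holds if $\Theta=1$ and the derived group is simply connected. The remaining groups with $\Theta=1$ are treated in Corollary \ref{allG}.

The letters $I,J,K$ denote $\Theta$-stable subsets of $\Delta$. Let $L_I$ be the standard Levi subgroup, $\fl_I$ its Lie algebra and $W_I$ its Weyl group. Let $N_I$ be the number of its positive roots and $2\rho_I$ their sum. Put $\tilde L_I=L_I\rtimes\Theta$. Let $A_I$ be the connected centre of $\tilde L_I$, and $\fa_I=X_*(A_I)\otimes\R$. This space is dual to $X^*(L_I)^\Theta\otimes\R$, so there are projections $\fa_J\to\fa_I$ for $J\subset I$. Characters in $X^*(L_I)^\Theta$ are extended to $\tilde L_I$ trivially on $\Theta$.

Every $w\in W^\Theta$ has a $\Theta$-fixed representative in $G$. If $wI=I$, it acts by conjugation on $\tilde L_I$, and hence on the objects attached to $I$ below.

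\head{Parahoric bundles and their types}

Let $X$ be a smooth connected projective curve of genus $g$, and $S\subset X$ a finite set. Let $\cX$ be the orbifold curve with isotropy of order $m_P\geq1$ at $P\in S$. Fix a connected $\Theta$-torsor $X'\to\cX$. Choose a point of $X'$ above each $P$, and let $\theta_P\in\Theta$ be the monodromy there. Monodromy always refers to the generator of the isotropy group that acts on the tangent line by $e^{2\pi i/m_P}$.

An {\bf $I$-bundle} is a principal $\tilde L_I$-bundle $E$ on $\cX$ with an isomorphism $E/L_I\cong X'$. Its monodromy at $P$ is an element $\kappa_P\in L_I\theta_P$, defined up to $L_I$-conjugacy. Its slope $\mu\in\fa_I$ is defined by $\langle\chi,\mu\rangle=\deg E(\chi)$. These satisfy
\begin{equation}\label{type}
\kappa_P^{m_P}=1,\qquad e^{2\pi i\langle\chi,\mu\rangle}=\prod_P\chi(\kappa_P)\quad\text{for }\chi\in X^*(L_I)^\Theta .
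\end{equation}
An {\bf $I$-type} $\eta$ consists of an element $\mu=\mu_\eta\in\fa_I$ and conjugacy classes $\kappa_P$ satisfying \eqref{type}. Let $\cB_{I,\eta}$ be the smooth stack of $I$-bundles of type $\eta$. For $I\subset K$, an $I$-type $\eta$ induces a $K$-type $\xi$, by projecting the slope and enlarging the classes. We write $\eta\vdash\xi$ if in addition $\mu_\eta=\mu_\xi$. For given $\xi$ there are finitely many such $\eta$.

The $\Delta$-bundles with $\kappa_P=\exp(2\pi i\alpha_P)\theta_P$ are the torsors on $X$ under a parahoric group scheme with weights $\alpha_P$. All the stacks of torsors in the second item of the introduction arise in this way; see [B-S], [D-H]. For $G=GL_r$ and $\Theta=1$ we get parabolic vector bundles, and $\mu$ is the parabolic slope. Real weights give no new moduli spaces, since semistability depends only on the position of the weights in a locally finite arrangement of rational hyperplanes.

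For an operator $\kappa$ of finite order on a vector space $U$, let $\age(\kappa|U)$ be the sum of the numbers $a\in[0,1)$ over its eigenvalues $e^{2\pi ia}$. If $U$ is a representation of $\tilde L_I$, the Riemann--Roch theorem reads
\begin{equation}\label{RR}
\chi(\cX,E(U))=(1-g)\dim U+\langle\det U,\mu\rangle-\sum_P\age(\kappa_P|U).
\end{equation}

\head{Moduli spaces}

Let $\varpi_\beta$, $\beta\in I$, be the fundamental weights of $L_I$, taken in the span of $I$. An $I$-bundle is {\bf semistable} if, for every reduction to a standard parabolic subgroup with Levi factor $\tilde L_J$, the slope $\mu$ of the resulting $J$-bundle has $\langle\varpi_\beta,\mu\rangle\le0$ for $\beta\in I\setminus J$. It is {\bf stable} if these inequalities are always strict.

We shall use the following theorem of Luna [Lu2]. Let $H'\subset H$ be reductive groups, with $H$ acting on an affine variety $Z$, and let $C$ be the centralizer of $H'$. Then $Z^{H'}\git C\to Z\git H$ is finite, and a point of $Z^{H'}$ has closed $C$-orbit exactly when it has closed $H$-orbit.

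Fix $x\in X\setminus S$ and a point of $X'$ above it. Let $Z_{I,\eta}$ classify semistable $I$-bundles of type $\eta$ with a trivialization at that point, so that $\cB^{ss}_{I,\eta}=[Z_{I,\eta}/L_I]$. Then $Z_{I,\eta}$ is a smooth quasi-projective variety with a projective good quotient
\[
M_{I,\eta}=Z_{I,\eta}\git L_I,
\]
which is the moduli space. As usual, the stable bundles are the points with closed orbit whose stabilizer is finite modulo $A_I$.

We recall the construction (compare [B-S]). After adding orbifold points with trivial monodromy, choose an \'etale Galois cover $\tilde X\to\cX$ dominating $X'$, where $\tilde X$ is a curve of genus at least $2$. Let $\Gamma$ be its group. By uniqueness of the canonical reduction, a bundle is semistable exactly when its pull-back to $\tilde X$ is. Semistable $L_I$-bundles on $\tilde X$, trivialized along the fibre over $x$, have no automorphisms. They therefore form a smooth scheme, affine over Ramanathan's moduli space [R], whose components are projective. The $\Gamma$-fixed locus of this scheme is the disjoint union of the $Z_{I,\eta}$, and Luna's theorem shows that $M_{I,\eta}$ is projective.

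\head{Fixed points of tori}

Fix a $K$-type $\xi$, and let $\cD$ be the set of $W_K$-conjugates of the tori $A_I$, $I\subset K$. Let $\fl_{K,\chi}$ denote the weight spaces of $A_I$ in $\fl_K$. For an $I$-type $\eta\vdash\xi$, with classes $\kappa_P$, let $U_\eta$ be the representation of $A_I/A_K$ with no zero weight in which $\chi\ne0$ has multiplicity
\begin{equation}\label{mult}
n_\eta(\chi)=\sum_P\age(\kappa_P|\fl_{K,\chi}).
\end{equation}
This is an integer, by \eqref{type} and the equality $\langle\chi,\mu_\eta\rangle=0$.

\begin{lem}\label{fixed}
{\rm(a)} The identity component of the stabilizer in $T$ of any point of $Z_{K,\xi}$ belongs to $\cD$.

{\rm(b)} The fixed locus of $A_I$ is the disjoint union of the $Z_{I,\eta}$ with $\eta\vdash\xi$. The normal representation along $Z_{I,\eta}$ is $U_\eta\oplus(\fl_K/\fl_I)^{\oplus g}$.

{\rm(c)} The members of $\cD$ inside $A_I$ are the subtori cut out by roots of $L_K$. If $v\in W$ carries $A_I$ to $A_{I'}$, then $vW_I$ contains a unique $w$ with $wI=I'$, and $w\in W^\Theta$.
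\end{lem}

\begin{proof}
A subtorus $D\subset T$ fixing a point acts on the corresponding bundle. By rigidity of tori, it reduces the structure group to the centralizer of $D$ in $\tilde L_K$, compatibly with the trivialization. This centralizer maps onto $\Theta$, because $X'$ is connected. Conjugate by $W_K$ so that a generic cocharacter $\lambda$ of $D$ is dominant. Every $\theta\lambda$ is then dominant and conjugate to $\lambda$, so it equals $\lambda$. Thus the centralizer is some $\tilde L_I$. We have $D\subset A_I$, and $A_I$ also fixes the point. This proves (a).

The $K$-bundle induced by an $I$-bundle is semistable exactly when the $I$-bundle is semistable with slope in $\fa_K$. This identifies the fixed locus. The tangent space of $Z_{K,\xi}$ is $H^1(E(\fl_K)(-x))$, and the corresponding $H^0$ vanishes by semistability. Now \eqref{RR} gives (b).

A member $D$ of $\cD$ is the connected centre of its centralizer in $\tilde L_K$. If $D\subset A_I$, this centralizer is $L'\rtimes\Theta$ with $L'\supset L_I$, so $D$ is cut out by the roots of $L'$. Conversely, such a subtorus is conjugate to a standard one under $W_K^\Theta$, the Weyl group of the restricted roots. Finally, $v$ carries $L_I$ to $L_{I'}$, which gives the existence and uniqueness of $w$. Any $\Theta$-conjugate of $w$ agrees with $w$ on $A_I$, so lies in $wW_I$. It also carries $I$ to $I'$, so it equals $w$.
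\end{proof}

\head{Traces on cohomology}

For a graded mixed Hodge structure $H^*$ with an automorphism $w$, put
\[
e(H^*;w)=\sum_{k,a,b}(-1)^k\Tr\big(w\,|\,\mathrm{gr}_F^a\mathrm{gr}^W_{a+b}H^k\big)u^av^b,\qquad q=uv .
\]
This is additive in long exact sequences. The intersection cohomology of a projective variety $M$ is pure. Hence $e(IH^*(M);1)$ gives its intersection Hodge numbers, and the substitution $u=v=-t$ gives its intersection Poincar\'e polynomial.

\section{The inductive formula}

\head{The stack of all bundles}

Let $\zeta$ be a $J$-type, and let $w\in W^\Theta$ fix $J$ and $\zeta$. Choose a space $V=\bigoplus V_k$ of free generators of $H^*(BL_J)$, with $V_k$ in degree $2k$, stable under $\Theta$ and $w$. Let $H_P$ be the centralizer of $\kappa_P$ in $L_J$. It is connected. Indeed, its intersection with the derived group is connected by [Ste], and it maps onto the $\theta_P$-fixed part of the abelianization, which is connected by \eqref{perm}. We let $w$ act on $H^*(BH_P)$ through any element of $L_Jw$ that centralizes $\kappa_P$. Its trace is given by Molien's formula for the Weyl group of $H_P$.

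Put $V_k^{a,b}=(H^{a,b}(X')\otimes V_k)^\Theta$, and define
\begin{equation}\label{B}
\begin{split}
B_{J,\zeta}(w)={}&\frac{\prod_{k\ge1}\det(1-uq^{k-1}w|V_k^{1,0})\det(1-vq^{k-1}w|V_k^{0,1})}
{\prod_{k\ge1}\det(1-q^kw|V_k^\Theta)\prod_{k\ge2}\det(1-q^{k-1}w|V_k^\Theta)}\\
&\times\prod_{P\in S}\Big(e(H^*(BH_P);w)\prod_{k\ge1}\det(1-q^kw|V_k^{\theta_P})\Big).
\end{split}
\end{equation}

\begin{prop}\label{stack}
The stack $\cB_{J,\zeta}$ is non-empty and connected, and $e(H^*(\cB_{J,\zeta});w)=B_{J,\zeta}(w)$.
\end{prop}

\begin{proof}
We may assume $S\neq\emptyset$. As in [A-B], the stack of $J$-bundles with given classes $\kappa_P$ has the homotopy type of the classifying space of the corresponding topological bundles. Restriction to $S$ fibres this space over the simply connected space $\prod_PBH_P$. The fibre is the space of sections, with prescribed boundary values, of a bundle with fibre $BL_J$ over the complement of small discs around $S$.

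By obstruction theory, the components of the fibre form a torsor under $H^2_c(X\setminus S;\pi_1L_J)=(\pi_1L_J)_\Theta$. By \eqref{perm} this is the lattice dual to $X^*(L_J)^\Theta$. So the slope matches the components with the types, which proves the first assertion. Each component of the fibre is nilpotent, and its $j$-th rational homotopy group is $\bigoplus_{2k-i=j}H^i_c(X\setminus S;V_k^*)$; see [M\o].

Consider the products of Eilenberg--MacLane spaces
\[
\cK=\prod_{2k>i}K(H^i(\cX;V_k^*),2k-i),\qquad \cK_P=\prod_kK((V_k^*)^{\theta_P},2k).
\]
The characteristic classes of the universal bundle map our fibration to the restriction map $\cK\to\prod\cK_P$. By the previous paragraph, they induce a rational equivalence on the fibres.

The ring $H^*(BH_P)$ is finite over $H^*(BL_J)$, and the restriction map factors through $H^*(\cK_P)=\mathrm{Sym}\,V^{\theta_P}$. Both $H^*(BH_P)$ and $H^*(\cK_P)$ are polynomial rings in $\mathrm{rank}\,\Lambda^{\theta_P}$ variables, so the first is free over the second. The Eilenberg--Moore theorem now gives
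\[
H^*(\cB_{J,\zeta})=H^*(\cK)\otimes_{\bigotimes_PH^*(\cK_P)}\bigotimes_PH^*(BH_P).
\]
The algebra $H^*(\cK)$ is free on the spaces $(H_i(X')\otimes V_k)_\Theta$, placed in degree $2k-i>0$. They map to $H^*(\cB_{J,\zeta})$ by slant product with characteristic classes, which respects the Hodge structures and the action of $w$. Taking traces gives \eqref{B}.
\end{proof}

In particular, each $Z_{I,\eta}$ is irreducible or empty.

\head{The recursion}

For $w\in W^\Theta$ fixing $I$ and $\eta$, put $Q_{I,\eta}(w)=e(H^*(\cB^{ss}_{I,\eta});w)$. For $J\subset I$, let $\mathfrak u^-$ be the sum of the negative root spaces of $\fl_I$ outside $\fl_J$. For a $J$-type $\zeta$, put
\begin{equation}\label{codim}
d_I(\zeta)=(g-1)(N_I-N_J)+\langle2\rho_I-2\rho_J,\mu_\zeta\rangle+\sum_P\age(\kappa_P|\mathfrak u^-).
\end{equation}

\begin{prop}\label{rec}
We have
\[
B_{I,\eta}(w)=\sum_{J\subset I}\sum_\zeta q^{d_I(\zeta)}Q_{J,\zeta}(w),
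\]
where $J$ and $\zeta$ are fixed by $w$, $\zeta$ induces $\eta$, and $\langle\beta,\mu_\zeta\rangle>0$ for $\beta\in I\setminus J$.
\end{prop}

\begin{proof}
The canonical reduction on $\tilde X$ is $\Gamma$-invariant. Taking $\Gamma$-fixed points in the stratification of [A-B, \S10] therefore divides $\cB_{I,\eta}$ into smooth strata. They are indexed by the pairs $(J,\zeta)$ above, without the condition on $w$, and ordered by the length of $\mu_\zeta$. A stratum has the cohomology of $\cB^{ss}_{J,\zeta}$. Its normal space at a split bundle is $H^1(E(\mathfrak u^-))$, which has dimension $d_I(\zeta)$ by \eqref{RR}. There are finitely many strata of each codimension. The element $w$ permutes them, and those which it moves contribute nothing to the trace. The Gysin sequences give the formula.
\end{proof}

\section{From the stack to the quotient}

In this section $Z$ is any smooth irreducible variety on which a connected reductive group acts with a good quotient. A point is stable if its orbit is closed and its stabilizer is finite. If stable points exist, $\cI$ denotes the intersection complex of the quotient, normalized to be $\Q$ in degree $0$ on a dense open set. Otherwise $\cI=0$. All complexes are complexes of mixed Hodge modules [Sa], and classifying spaces are replaced in each degree by finite-dimensional approximations.

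\head{Toric coefficients}

Let $D$ be a torus, $\fd=X_*(D)\otimes\R$, and $\Sigma$ a finite set of non-zero characters spanning $\fd^*$. Let $U=\bigoplus_{\chi\in\Sigma}U_\chi$ be a representation, with multiplicities $n(\chi)\ge0$. Let $w$ be an automorphism of finite order of $D$ that preserves $\Sigma$ and $n$. We lift it to $U$ by $e_{\chi,i}\mapsto e_{w\chi,i}$ on a basis of weight vectors. Any other lift acts in the same way on cohomology, since $\prod GL(U_\chi)$ is connected.

A {\bf flat} is an intersection in $\fd$ of kernels of elements of $\Sigma$. We identify flats with subtori, and all sums below run over $w$-stable flats. For such a flat $F$, put
\[
U_F=U/U^F,\qquad\delta_F=\dim U_F-\dim F,\qquad\gamma_F=e(H^*(U_F\git F,\cI);w).
\]
The variety $U_F\git F$ is a toric cone. Its intersection cohomology equals the stalk at the vertex, and is pure of Tate type [F], [D-L]. We have $\gamma_0=1$, and for $F\ne0$, $\gamma_F$ is a polynomial in $q$ of degree less than $\delta_F/2$. For $w=1$ it is Stanley's $g$-polynomial, or $0$ if there is no stable point. Define polynomials $c_F$ by M\"obius inversion:
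\begin{equation}\label{cdef}
\sum_{F'\subset F}c_{F'}=\det(1-qw|F)\,\gamma_F,\qquad c(U;w)=c_{\fd}.
\end{equation}

Now let a torus $T$ act on $Z$, with good quotient $\pi:[Z/T]\to Y$. For a subtorus $D$ and a component $C$ of $Z^D$, let $U_C$ be the normal representation. Let $C^\circ\subset Y$ be the set of closed orbits in $C$ whose stabilizer has identity component $D$. The non-empty sets $C^\circ$ form a finite partition of $Y$ into locally closed subsets, which we filter by $\dim D$.

\begin{lem}\label{local}
Along $C^\circ$, the cohomology sheaves of $\cI$ and of $R\pi_*\Q$ are constant, with fibres $H^*(U_C\git D,\cI)$ and $H^*(BD)$. These identifications are compatible with automorphisms of the pair $(Z,T)$.
\end{lem}

\begin{proof}
Take a point of $C^\circ$, with stabilizer $H$. By the slice theorem [Lu1], a neighbourhood of it is analytically isomorphic to a neighbourhood of the origin in $(U_0\times U_C\git D)/(H/D)$, where $U_0$ is the $D$-fixed part of the slice. In particular, $Z$ has stable points exactly when $U_C$ does. The group $H$ acts on $U_C$ through the connected group $GL(U_C)^D$. So it acts trivially on $H^*(U_C\git D,\cI)$, and this space is the stalk of $\cI$.

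Two such charts differ by the germ of an $H$-equivariant automorphism $\psi$ of the slice. The maps $z\mapsto s^{-1}\psi(sz)$ join $\psi$ to its linear part, which again acts trivially on the stalk. Hence the identification is canonical. It is locally constant, because one chart serves for all nearby points of $C^\circ$. The same chart, contracted to the origin, shows that the stalk of $R\pi_*\Q$ is $H^*(BH)=H^*(BD)$, a fixed quotient of $H^*(BT)$.
\end{proof}

Call $\Psi\subset\Sigma$ {\bf balanced} if $\sum_{\chi\in\Psi}a_\chi\chi=0$ for some numbers $a_\chi>0$. The empty set is balanced. For a $w$-orbit $O$ in $\Sigma$, put $n(O)=\sum_{\chi\in O}n(\chi)$. The next lemma is Stanley's recursion, with an automorphism.

\begin{lem}\label{stanley}
With $\Psi$ running over the $w$-stable balanced subsets of $\Sigma$,
\begin{equation}\label{dual}
q^{\delta_\fd}\gamma_\fd(q^{-1})=\sum_\Psi\gamma_{\Psi^\perp}(q)\,\frac{\prod_{O\subset\Psi}(q^{n(O)}-1)}{\det(q-w|\R\Psi)} .
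\end{equation}
Hence, for $\fd\ne0$, the polynomial $-\gamma_\fd$ is the part of degree less than $\delta_\fd/2$ of the sum over $\Psi\ne\emptyset$.
\end{lem}

\begin{proof}
The orbit of a vector is closed exactly when the set $\Psi$ of weights occurring in it is balanced. The orbits with given $\Psi$ form the variety $\prod_{\chi\in\Psi}(U_\chi\setminus0)/D$, and the fraction is the trace on its cohomology with compact supports. By Lemma \ref{local}, the right side is therefore $e(H_c^*(U\git D,\cI);w)$. Poincar\'e duality gives \eqref{dual}. Its left side involves only degrees greater than $\delta_\fd/2$.
\end{proof}

Thus $c(U;w)$ is obtained from the multiplicities by at most $\dim D$ nested truncations.

\begin{prop}\label{torus}
Let $w$ be an automorphism of $(Z,T)$, of finite order on $T$ and on $Y$. Let $\cD$ be a finite $w$-stable set of subtori containing the identity components of all stabilizers. Suppose that the members of $\cD$ inside each $D\in\cD$ are the flats of a set of characters containing the normal weights, and use these flats in \eqref{cdef}. Then
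\[
e(H^*(Y,\cI);w)=\sum_{(D,C)}c(U_C;w)\,e(H_T^*(C);w),
\]
where $D\in\cD$, $C$ is a component of $Z^D$, and $w$ fixes $D$ and $C$.
\end{prop}

\begin{proof}
Let $b(D,C)=e(H^*(Y,j_!\Q);w)$, where $j$ is the inclusion of $C^\circ$. Strata moved by $w$ contribute nothing to traces. So Lemma \ref{local}, applied to $Z$ and to a component $C'$ of $Z^{D'}$, gives
\begin{align*}
e(H^*(Y,\cI);w)&=\sum_{(D,C)}b(D,C)\,e(H^*(U_C\git D,\cI);w),\\
e(H^*_T(C');w)&=\sum_{D\supset D',\ C\subset C'}\frac{b(D,C)}{\det(1-qw|X_*(D))}.
\end{align*}
Multiply the second equation by $c(U_{C'};w)$ and sum over $(D',C')$. Given $(D,C)$ and $D'\subset D$, there is exactly one $C'\supset C$, and $U_{C'}=U_C/U_C^{D'}$. By \eqref{cdef}, the sum is the right side of the first equation.
\end{proof}

The next lemma will remove the genus from the coefficients. A quadratic form is used for a similar purpose in [BDIKP].

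\begin{lem}\label{pairs}
Let $R$ be a representation with weights in $\Sigma$, whose multiplicities are invariant under $w$ and under $\chi\mapsto-\chi$. Then
\[
c(U\oplus R;w)=\det(w|R)\,q^{\dim R/2}\,c(U;w).
\]
\end{lem}

\begin{proof}
Put $s_F=\det(w|R_F)=\pm1$ and $2m_F=\dim R_F$. Let $c'_F$ be the coefficients for $U\oplus R$. Put $\tilde c_F=s_Fq^{-m_F}c'_F$, and define $\tilde\gamma_F$ from the $\tilde c_F$ by \eqref{cdef}. We prove three claims.

\smallskip
{\it Claim 1: each $\tilde\gamma_F$ is a Laurent polynomial.} It suffices to treat $F=\fd$ and $R\neq0$. Pairing $e_{\chi,i}$ with $e_{-\chi,i}$ gives a non-degenerate quadratic form $\varphi$ on $R$, invariant under $D$ and $w$. Let $Z_1=U\times\{\varphi=1\}$. The fixed locus $Z_1^F$ is empty, or has the homotopy type of an odd-dimensional sphere and normal representation $(U\oplus R)_F$. In both cases
\[
e(H^*(Z_1^F);w)=1-s_\fd s_Fq^{m_\fd-m_F}.
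\]
Apply Proposition \ref{torus} to $U\oplus R$ and to $Z_1$, and subtract. The difference of the left sides is a polynomial, and that of the right sides is $s_\fd q^{m_\fd}\tilde\gamma_\fd$.

\smallskip
{\it Claim 2: $\deg\tilde\gamma_F<\delta_F/2$ for $F\ne0$.} By \eqref{cdef}, $\deg c'_F<(\dim U_F+\dim F)/2+m_F$. So $\sum_{F'\subset F}\tilde c_{F'}$ has degree less than $(\dim U_F+\dim F)/2$, as required.

\smallskip
{\it Claim 3: the $\tilde\gamma_F$ satisfy the equations \eqref{dual} for all the $U_F$.} We first rewrite these equations in terms of the $c_F$. Let $\Psi$ be $w$-stable, and consider the cone of those $\lambda\in\fd^w$ on which all elements of $\Psi$ are non-negative. If $\Psi$ is balanced, this cone is $(\Psi^\perp)^w$. Otherwise it is not a linear subspace, so its Euler characteristic with compact supports is $0$. Multiply \eqref{dual} by $q^{-\dim U}\det(q-w|\fd)$, and use $\det(q-w|F)=(-1)^{\dim F^w}\det(1-qw|F)$. We get
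\[
\sum_Fc_F(q^{-1})=\sum_{F'}c_{F'}(q)\,q^{-\dim U_{F'}}\int_{\fd^w}q^{-\dim(U^{F'})^{\lambda<0}}.
\]
Here the integral over $\lambda$ is taken with respect to the Euler characteristic with compact supports, and the superscript $\lambda<0$ selects the weights that are negative on $\lambda$. By M\"obius inversion, the system of these equations for all flats is equivalent to the system
\begin{equation}\label{kernel}
c_F(q^{-1})=\sum_{F'\subset F}c_{F'}(q)\,q^{-\dim U_{F'}}\int q^{-\dim(U^{F'})^{\lambda<0}},
\end{equation}
where the integral is now over those $\lambda\in F^w$ for which $F$ is the smallest flat containing $F'$ and $\lambda$.

Such a $\lambda$ splits $R^{F'}/R^F$ into two dual $w$-stable halves. Hence $s_F=s_{F'}$ and $\dim(R^{F'})^{\lambda<0}=m_F-m_{F'}$. It follows that \eqref{kernel} for $(U\oplus R,c')$ is \eqref{kernel} for $(U,\tilde c)$ multiplied by $s_Fq^{-m_F}$. This proves Claim 3.

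\smallskip
We have $\tilde\gamma_0=1$. By induction on $F$, the difference $p=\tilde\gamma_F-\gamma_F$ is a Laurent polynomial of degree less than $\delta_F/2$ with $p(q)=q^{\delta_F}p(q^{-1})$. So $p=0$, and $\tilde c_F=c_F$.
\end{proof}

\head{Comparison with the maximal torus}

Let $L$ be a connected reductive group with maximal torus $T$, Weyl group $W$ and $N$ positive roots. Let $T_c\subset L_c$ be compact forms, with Lie algebras $\ft_c\subset\fl_c$ and an invariant inner product. A superscript $\eps$ denotes the part on which the Weyl group acts by the sign character. The proof of the first lemma is modelled on the Fourier transform in Springer theory.

\begin{lem}\label{springer}
Let $y\in\fl_c$ be non-zero, and let $\Xi=\{kT_c\in L_c/T_c: k^{-1}y\perp\ft_c\}$. Then $H^*(\Xi)^\eps=0$.
\end{lem}

\begin{proof}
The map $(L_c/T_c\times\ft_c)/W\to\fl_c$, $(k,h)\mapsto kh$, is proper. Its fibres are flag manifolds divided by their Weyl groups, so they are $\Q$-acyclic. The inclusion of the half-space $\langle y,\cdot\rangle>0$ in $\fl_c$ is an isomorphism on $H_c^*$. So the inclusion of its preimage $\Omega$ in $L_c/T_c\times\ft_c$ is an isomorphism on $(H_c^*)^W$. Now $\Omega$ is a bundle of open half-spaces of $\ft_c$ over the complement of $\Xi$, and $W$ acts on the orientation of $\ft_c$ by $\eps$. Hence $H_c^*((L_c/T_c)\setminus\Xi)^\eps\to H^*(L_c/T_c)^\eps$ is an isomorphism.
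\end{proof}

\begin{lem}\label{abel}
Let $L$ act on $Z$ with good quotient $M$, and let $Y=Z\git T$. Then
\[
H^k(M,\cI)(-N)\cong H^{k+2N}(Y,\cI)^\eps,
\]
compatibly with the automorphisms of $(Z,L)$ that preserve $T$ and the positive roots.
\end{lem}

\begin{proof}
An $L$-stable point is $T$-stable, so we may assume that $T$-stable points exist. The map $f:Y\to M$ is affine. Put $\mathcal F=(Rf_*\cI)^\eps[\dim Y]$.

\smallskip
{\it Step 1: the map $(Rf_!\cI)^\eps\to(Rf_*\cI)^\eps$ is an isomorphism.} We may assume that $Z$ is affine. Let $\Phi:Z\to\fl_c$ be the moment map of a closed embedding in a unitary representation. By the Kempf--Ness theorem [Sch], there are homeomorphisms $M=\Phi^{-1}(0)/L_c$ and $Y=\Phi^{-1}(\ft_c^\perp)/T_c$. So $f$ factors through a proper map $p:Y\to Z/L_c$. It suffices to show that $(Rp_*\cI)^\eps$ is supported on $\Phi^{-1}(0)/L_c$.

Fix an $L_c$-orbit $\mathcal O$ on which $\Phi\ne0$. For a pair $(D,C)$ as in Lemma \ref{local}, let $L_D$ be the centralizer of $D$ in $L_c$, and $W_D$ its Weyl group. The group $L_D$ is connected, so it preserves $C$. We claim that the sign character of $W_D$ does not occur in $H^*_c(p^{-1}(\mathcal O)\cap C^\circ)$.

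Put $R_C=\mathcal O\cap C\cap\Phi^{-1}(\ft_c^\perp)$. On $\mathcal O\cap C$, the map $\Phi$ takes non-zero values in the Lie algebra of $L_D$. So the fibres of $[R_C/T_c]\to[(\mathcal O\cap C)/L_D]$ are sets $\Xi$ for the group $L_D$. By Lemma \ref{springer} and the Leray spectral sequence, the sign character of $W_D$ does not occur in $H^*_{T_c}(R_C)$.

On the other hand, $R_C/T_c$ is the union of the sets $p^{-1}(\mathcal O)\cap C'^\circ$ with $D'\supset D$ and $C'\subset C$. By the Leray--Hirsch theorem, such a set contributes
\[
H_c^*(p^{-1}(\mathcal O)\cap C'^\circ)\otimes H^*(BD')
\]
to the long exact sequences computing $H^*_{T_c}(R_C)$. The subgroup $W_{D'}\subset W_D$ acts trivially on $H^*(BD')$. By descending induction on $\dim D$ and Frobenius reciprocity, the terms with $D'\ne D$ contribute nothing to the sign part for $W_D$. So neither does the term $D'=D$. This proves the claim.

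By Lemma \ref{local}, $\cI$ has constant cohomology sheaves along $C^\circ$, and $W_D$ acts trivially on their fibres. The claim and Frobenius reciprocity now give $H^*(p^{-1}(\mathcal O),\cI)^\eps=0$, which completes Step 1.

By Artin's vanishing theorem for the affine map $f$, it follows that $\mathcal F$ is perverse. It is also self-dual, up to a Tate twist.

\smallskip
{\it Step 2: $\mathcal F$ is an intermediate extension.} Take a point of $M$ whose closed orbit has stabilizer $H$. Write the slice as $V_0\oplus V_1$, where $V_0$ is the $H$-fixed part. The Luna stratum of the point has dimension $\dim V_0$. Put $Y'=(L\times_HV_1)\git T$ and $Y_0=(L/H)\git T$. By the slice theorem and the scaling action on $V_1$, the stalk of $Rf_*\cI$ is
\[
H^*(Y',\cI)=H^*(Y_0,\cI|_{Y_0}).
\]
Suppose $V_1\ne0$. Since $T$-stable points are dense, $Y_0$ is a proper closed subvariety of $Y'$. So $\cI[\dim Y']|_{Y_0}$ lies in negative perverse degrees. As $Y_0$ is affine, the stalk vanishes in degrees at least $\dim Y'=\dim Y-\dim V_0$. This is the strict support condition for $\mathcal F$ along the stratum. By self-duality, $\mathcal F$ is the intermediate extension of its restriction to the open set $M^\circ$ where $V_1=0$. If $L$-stable points exist, then $M^\circ$ is non-empty and $H$ is finite on it.

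\smallskip
{\it Step 3: the restriction to $M^\circ$.} If $H$ is finite there, stable points exist. The space $H^*(T\backslash L/H)^\eps$ is then the line in degree $2N$ spanned by the image of $\prod_{\beta>0}\beta\in H^*(BT)$. This class is defined over all of $M^\circ$, has type $(N,N)$, and is fixed by the automorphisms in the statement. So $\mathcal F=\cI(-N)[\dim M]$, as required.

Suppose instead that $\dim H>0$. Step 1, applied to $L/H$, shows that $H^*(Y_0,\cI)^\eps$ is concentrated in degree $\dim Y_0=2N-\dim H$. For a smooth stack with affine diagonal, the direct image of $\Q$ on a good moduli space is a sum of shifted semisimple perverse sheaves [Kin]. Applied to $[(L/H)/T]\to Y_0$, this makes $H^*(Y_0,\cI)$ a $W$-equivariant subquotient of
\[
H_T^*(L/H)=H^*(BH)\otimes_{H^*(BL)}H^*(BT).
\]
The sign part of the latter begins in degree $2N$. Hence $\mathcal F=0$. This also holds if $M^\circ$ is empty. In these two cases there is no $L$-stable point, so both sides vanish.
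\end{proof}

\section{The closed formula}

We first solve the recursion, by the method of [L-R]. Let $J\subset I$ be $w$-stable. Let $\tilde\varpi_\beta$ be the sum of the fundamental weights of $L_I$ over the $\Theta$-orbit of $\beta$. For an orbit $O$ in $I\setminus J$ of the group generated by $\Theta$ and $w$, define the positive integer
\[
e_O=\sum_{\beta\in O/\Theta}\langle2\rho_I-2\rho_J,\beta^\vee\rangle .
\]

\begin{prop}
We have
\begin{equation}\label{Q}
Q_{I,\eta}(w)=\sum_{J\subset I,\ wJ=J}\ \sum_\zeta\frac{q^{d_I(\zeta)}B_{J,\zeta}(w)}{\prod_{O\subset I\setminus J}(q^{e_O}-1)},
\end{equation}
where $\zeta$ runs over the finitely many $w$-fixed $J$-types that induce $\eta$ and satisfy $0<\langle\tilde\varpi_\beta,\mu_\zeta\rangle\le1$ for all $\beta\in I\setminus J$.
\end{prop}

\begin{proof}
Let $r(J)$ be the number of orbits $O$. Consider the series
\[
\sum_J(-1)^{r(J)}\sum_\zeta q^{d_I(\zeta)}B_{J,\zeta}(w),
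\]
where the upper bounds on $\mu_\zeta$ are dropped. By \eqref{perm}, the slopes of the $J$-types with given classes that induce $\eta$ form a torsor under the lattice spanned by the images in $\fa_J$ of the coroots $\beta^\vee$, $\beta\in(I\setminus J)/\Theta$. These images are dual to the $\tilde\varpi_\beta$. Adding the image of $\sum_{\beta\in O/\Theta}\beta^\vee$ to the slope keeps $\zeta$ fixed by $w$, leaves \eqref{B} unchanged, and raises $d_I(\zeta)$ by $e_O$. So the series converges formally to the right side of \eqref{Q}.

Now substitute Proposition \ref{rec} into the series. If $\zeta'$ induces $\zeta$, then $d_I(\zeta)+d_J(\zeta')=d_I(\zeta')$. Thus the coefficient of $q^{d_I(\zeta')}Q_{J',\zeta'}(w)$ is $\sum(-1)^{r(J)}$, summed over the $w$-stable $J$ between $J'$ and $I$ such that
\[
\langle\beta,\mu_{\zeta'}\rangle>0\ \ (\beta\in J\setminus J'),\qquad
\langle\varpi_\beta,\mu_{\zeta'}\rangle>0\ \ (\beta\in I\setminus J).
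\]
Langlands' combinatorial lemma [L-R], applied to the roots restricted to the fixed space of $\Theta$ and $w$, says that this sum is $1$ if $J'=I$ and $0$ otherwise.
\end{proof}

Let $\xi$ be a $K$-type, and let $\sigma\in W^\Theta$ fix $K$ and $\xi$. The main case is $K=\Delta$, $\sigma=1$. Put $W_K(I)=\{v\in W_K^\Theta:vI=I\}$, and define
\begin{equation}\label{P}
\begin{split}
P_{K,\xi}(\sigma)={}&\det(1-q\sigma|\fa_K)\sum_I\frac{q^{(g-1)(N_K-N_I)}}{|W_K(I)|}\\
&\times\sum_{\substack{w\in W_K^\Theta\sigma\\ wI=I}}\eps(w\sigma^{-1})^{g-1}
\sum_{\substack{\eta\vdash\xi\\ w\eta=\eta}}c(U_\eta;w)\,Q_{I,\eta}(w).
\end{split}
\end{equation}
Here $I$ runs over the $\Theta$-stable subsets of $K$, one from each class under $W_K^\Theta$-conjugacy, and $\eta$ runs over $I$-types. The factor $Q_{I,\eta}(w)$ is given by \eqref{Q}, \eqref{B} and \eqref{codim}. The factor $c(U_\eta;w)$ is given by \eqref{cdef} and Lemma \ref{stanley}, for the torus $A_I/A_K$, the set $\Sigma$ of its weights in $\fl_K/\fl_I$, and the multiplicities \eqref{mult}. It does not depend on $g$. All the sums are finite.

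\begin{thm}\label{main}
{\rm(a)} If there is a stable $K$-bundle of type $\xi$, then
\[
e(IH^*(M_{K,\xi});\sigma)=P_{K,\xi}(\sigma).
\]
If there is none, then $P_{K,\xi}(\sigma)=0$.

{\rm(b)} Let $M=M_{\Delta,\xi_0}$ for any $\Delta$-type $\xi_0$. Then $M$ is empty if and only if $P_{K,\xi}(1)=0$ for all $K$ and all $K$-types $\xi\vdash\xi_0$. Otherwise choose such a pair with $P_{K,\xi}(1)$ non-zero and of the largest degree, and let $W_{K,\xi}$ be its stabilizer in $W^\Theta$. Then
\[
e(IH^*(M);1)=\frac1{|W_{K,\xi}|}\sum_{\sigma\in W_{K,\xi}}P_{K,\xi}(\sigma).
\]
Putting $u=v=-t$ gives the intersection Poincar\'e polynomial of $M$.
\end{thm}

\begin{proof}
(a) Apply Lemma \ref{abel} to the action of $L_K/A_K$ on $Z_{K,\xi}$, and then Proposition \ref{torus} to the torus $T/A_K$. The hypotheses of the latter hold by Lemma \ref{fixed}. We obtain
\begin{multline*}
e(H^*(M_{K,\xi},\cI);\sigma)\\
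=\frac{q^{-N_K}}{|W_K|}\sum_{w\in W_K\sigma}\eps(w\sigma^{-1})\sum_{(D,C)}c(U_C;w)\,e(H^*_{T/A_K}(C);w).
\end{multline*}
Since $A_K$ acts trivially, $e(H^*_{T/A_K}(C);w)=\det(1-q\sigma|\fa_K)\,e(H^*_T(C);w)$.

The terms are invariant under conjugation by $W_K$, so we may take $D=A_I/A_K$ and $C=Z_{I,\eta}$. By Lemma \ref{fixed}(c), $A_I$ has $|W_K|/(|W_I||W_K(I)|)$ conjugates. The elements of $W_K\sigma$ that normalize it are the products $vw$, with $v\in W_I$ and $w$ as in \eqref{P}. The element $v$ acts trivially on $A_I$ and preserves $Z_{I,\eta}$. The sign part of $H^*_T(Z_{I,\eta})$ under $W_I$ is free of rank one over $H^*_{L_I}(Z_{I,\eta})$. It is generated by the product of the positive roots of $L_I$, which $w$ fixes. Hence
\[
\frac1{|W_I|}\sum_{v\in W_I}\eps(v)\,e(H_T^*(Z_{I,\eta});vw)=q^{N_I}Q_{I,\eta}(w).
\]

It remains to evaluate $c(U_C;w)$, where $U_C=U_\eta\oplus(\fl_K/\fl_I)^{\oplus g}$. The determinant in Lemma \ref{pairs} for $R=\fl_K/\fl_I$ is $(-1)^k$, where $k$ is the number of positive roots of $L_K$ that $w$ makes negative. This sign is $\eps(w\sigma^{-1})$. Therefore
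\[
c(U_C;w)=\eps(w\sigma^{-1})^gq^{g(N_K-N_I)}c(U_\eta;w),
\]
and the sum becomes \eqref{P}. Both assertions of (a) now follow from the definition of $\cI$.

(b) By Luna's theorem, the maps $M_{K,\xi}\to M$ are finite. Take a point of $Z_{\Delta,\xi_0}$ with closed orbit. By Lemma \ref{fixed}(a), we can move it in its orbit so that some $A_K$ is a maximal torus of its stabilizer. Its $L_K$-orbit is then closed, with stabilizer finite modulo $A_K$, so it is a stable $K$-bundle. By (a), $M$ is therefore covered by the images of those $M_{K,\xi}$ with $P_{K,\xi}(1)\ne0$. This proves the criterion for emptiness. As $M$ is irreducible, the chosen $M_{K,\xi}$, which has the largest dimension, maps onto it.

All preimages of a general point of $M$ are stable $K$-bundles. Each of these has closed $G$-orbit, and has $A_K$ as a maximal torus of its stabilizer. By conjugacy of maximal tori, any two preimages differ by an element of $G$ normalizing $A_K$. By Lemma \ref{fixed}(c), they differ by an element of $W_{K,\xi}$. So $M_{K,\xi}/W_{K,\xi}\to M$ is finite and birational. It is an isomorphism because $M$ is normal. Thus $IH^*(M)=IH^*(M_{K,\xi})^{W_{K,\xi}}$, and (a) gives the formula.
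\end{proof}

For $\Theta=1$, the determinant of a $G$-bundle is the induced $G/[G,G]$-bundle. Every connected reductive group has the form $G/D$, where $G$ has simply connected derived group and $D$ is a central torus.

\begin{cor}\label{allG}
Let $\Theta=1$, and let $M$ be as in Theorem \ref{main}.

{\rm(a)} The moduli space $M^0\subset M$ of bundles with fixed determinant satisfies
\[
e(IH^*(M^0);1)=e(IH^*(M);1)\big/\big((1-u)(1-v)\big)^{g\dim A_\Delta}.
\]

{\rm(b)} Let $M_1$ be a component of the moduli space of semistable parahoric $G/D$-bundles with given weights. Lift its weights and degree to $G$, and let $M$ be the resulting moduli space. Then
\[
e(IH^*(M_1);1)=e(IH^*(M);1)\big/\big((1-u)(1-v)\big)^{g\dim D}.
\]
\end{cor}

\begin{proof}
Let $\mathcal A$ be the abelian variety of $A_\Delta$-bundles of degree zero on $X$. The tensor product map $M^0\times\mathcal A\to M$ is a Galois covering, pulled back from an isogeny by the determinant. Pull this covering back to all the spaces $Z_{I,\eta}$ and stacks $\cB_{J,\zeta}$ used above.

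The fibration in the proof of Proposition \ref{stack} shows that $\cB_{J,\zeta}$ is nilpotent. The fundamental group of its fibre maps onto $H^1_c(X\setminus S;\pi_1L_J)$, hence onto $H^1(X;\pi_1G)$, the fundamental group of the target of the determinant. So the covering of $\cB_{J,\zeta}$ is connected, and by nilpotence it has the same rational cohomology. The proof of Theorem \ref{main} therefore applies to the coverings, and gives the same polynomial for $M^0\times\mathcal A$ as for $M$. This proves (a), and shows that the Galois group acts trivially on $IH^*(M^0)$.

Since $H^2(X,D)=0$ for the \'etale sheaf $D$, parahoric $G/D$-bundles lift to $G$. Thus $M_1=M/\mathcal A_D$, where $\mathcal A_D\subset\mathcal A$ consists of the $D$-bundles. This is the quotient of $M^0\times(\mathcal A/\mathcal A_D)$ by the same finite group, which acts on the second factor by translations. Part (b) follows.
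\end{proof}

\begin{rem}
Take $G=GL_r$ and $\Theta=1$, and suppose that every semistable bundle is stable. Then $Z_{I,\eta}$ is empty for $I\ne\Delta$, and \eqref{P} reduces to $(1-q)Q_{\Delta,\xi}(1)$. In \eqref{Q} there is one term for each ordered partition of the parabolic data into pieces of ranks $r_1,r_2,\dots$, and the exponents $e_O$ are the sums $r_k+r_{k+1}$. With Corollary \ref{allG}(a), this recovers the formula of [H].
\end{rem}

\section{Sample calculations}

\head{The simplest coefficients}

If $S$ is empty, then $U_\eta=0$ and $\gamma_F=0$ for $F\ne0$. So $c(U_\eta;w)$ is the M\"obius number of the lattice of $w$-stable flats in $\fa_I/\fa_K$. For $\Theta=1$, formula \eqref{P} then gives in closed form the numbers that are determined recursively in [BDIKP].

If $\dim\fd=1$ and $U$ has $a$ positive and $b$ negative weights, Lemma \ref{stanley} gives
\[
c(U;1)=-q^{\min(a,b)},\qquad c(U;-1)=-(-q)^a ,
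\]
where $a=b$ in the second case. From now on $u=v=-t$ and $q=t^2$.

\head{A check without symmetry}

Take $SL_3$ on $\mathbb P^1$ with three points, each $\kappa_P$ having the three cube roots of unity as eigenvalues. Formula \eqref{Q} gives $Q_{\Delta,\xi}(1)=(1+5q-4q^2+q^3)/(1-q)^2$. There are $9$ types $\eta\vdash\xi$ for the Levi subgroup $GL_2$, each with $c=-q^3$. There are $18$ for $T$. For each of these, $U_\eta$ has multiplicity $2$ on three roots with sum zero and multiplicity $1$ on their negatives, and $c=q^4+q^5$. All $27$ types have $Q=(1-q)^{-2}$, and only $w=1$ contributes. Hence
\[
P=\frac{(1+5q-4q^2+q^3)-9q+3(q+q^2)}{(1-q)^2}=1+q,
\]
the Poincar\'e polynomial of a projective line.

\head{The symplectic group}

Take $Sp_4$ with one parabolic point, where $\kappa_P$ has eigenvalues $1,1,e^{\pm2\pi ia}$ with $0<a<1/2$. The parabolic structure is a line in the fibre. The only proper type $\eta\vdash\xi$ belongs to $GL_1\times Sp_2$. It is fixed by both elements of $W_\Delta(I)$, and $U_\eta$ has one weight of each sign. With $b_k=(1+t^{2k-1})^{2g}$ we find
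\begin{equation}\label{sp}
\begin{split}
P={}&\frac{b_2b_4}{(1-q)^2(1-q^2)(1-q^3)}
-\frac{q^{3g-1}b_1b_2}{(1-q)^3}\Big(\frac{1+q}{1-q^3}+\frac q{1-q^2}\Big)\\
&+\frac{q^{4g-1}b_1^2}{(1-q)^4}
-\frac{q^{3g-2}(b_2-q^gb_1)}{2(1-q)^2}\Big(\frac{b_1}{1-q}+\frac{(-1)^g(1-t)^{2g}}{1+q}\Big).
\end{split}
\end{equation}

\head{A ramified unitary group}

Take $G=SL_3$ and $\Theta=\{1,\theta\}$, with $\theta$ the pinned involution. Let $X'$ be a double cover of $X=\mathbb P^1$ of genus $h\ge1$, and put $m_P=2$ and $\kappa_P=\theta$ at the $2h+2$ branch points. Then
\[
B_{\Delta,\xi}(1)=\frac{(1+t^5)^{2h}}{(1-q)(1-q^2)},\qquad B_{\emptyset,\zeta}(\pm1)=\frac{(1+t)^{2h}}{1\mp q},
\]
where $\pm1$ is the action of $w$ on the line $\fa_\emptyset$. In \eqref{Q} there is one proper term, with $d_\Delta(\zeta)=2h+1$ and $e_O=2$. In \eqref{P} there is one proper type, and $U_\eta$ has $2h+2$ weights of each sign. The result is
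\begin{equation}\label{su}
P=\frac{(1+t^5)^{2h}-t^{4h}(1+t)^{2h}}{(1-t^2)(1-t^4)}.
\end{equation}

\section{Appendix: Betti number tables}

The table lists $\dim IH^k(M)$ for $0\le k\le\dim M$, computed from \eqref{sp} and \eqref{su}. The other values follow by Poincar\'e duality.

\begin{center}\small
\begin{tabular}{|l|*{14}{r}|}\hline
$k$&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\\hline
$Sp_4$, $g=1$&1&0&2&0&&&&&&&&&&\\
$Sp_4$, $g=2$&1&0&2&4&4&8&13&20&22&40&47&56&71&64\\\hline
$SU_3$, $h=1$&1&0&1&&&&&&&&&&&\\
$SU_3$, $h=2$&1&0&1&0&2&4&2&4&&&&&&\\
$SU_3$, $h=3$&1&0&1&0&2&6&2&6&3&12&18&12&18&\\\hline
\end{tabular}
\end{center}

\section*{References}
{\small\parindent=0pt\parskip=3pt

[A-B] Atiyah, M. F. and Bott, R.: The Yang--Mills equations over Riemann surfaces, {\sl Philos. Trans. Roy. Soc. London A} {\bf308} (1983), 523--615.

[B-S] Balaji, V. and Seshadri, C. S.: Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface, {\sl J. Algebraic Geom.} {\bf24} (2015), 1--49.

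[Br] Brion, M.: Cohomologie \'equivariante des points semi-stables, {\sl J. reine angew. Math.} {\bf421} (1991), 125--140.

[BDIKP] Bu, C., Davison, B., Ib\'a\~nez N\'u\~nez, A., Kinjo, T. and P\u adurariu, T.: Cohomology of symmetric stacks, arXiv:2502.04253.

[D-H] Damiolini, C. and Hong, J.: Local types of $(\Gamma,G)$-bundles and parahoric group schemes, {\sl Proc. London Math. Soc.} {\bf127} (2023).

[D-L] Denef, J. and Loeser, F.: Weights of exponential sums, intersection cohomology, and Newton polyhedra, {\sl Invent. Math.} {\bf106} (1991), 275--294.

[D-R] Desale, U. V. and Ramanan, S.: Poincar\'e polynomials of the variety of stable bundles, {\sl Math. Ann.} {\bf216} (1975), 233--244.

[E-S] Ellingsrud, G. and Str{\o}mme, S. A.: On the Chow ring of a geometric quotient, {\sl Ann. of Math.} {\bf130} (1989), 159--187.

[F-S-T] Felisetti, C., Szenes, A. and Trapeznikova, O.: Parabolic bundles and the intersection cohomology of moduli spaces of vector bundles on curves, arXiv:2502.20327.

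[F] Fieseler, K.-H.: Rational intersection cohomology of projective toric varieties, {\sl J. reine angew. Math.} {\bf413} (1991), 88--98.

[F-S] Furuta, M. and Steer, B.: Seifert fibred homology 3-spheres and the Yang--Mills equations on Riemann surfaces with marked points, {\sl Adv. Math.} {\bf96} (1992), 38--102.

[H-N] Harder, G. and Narasimhan, M. S.: On the cohomology groups of moduli spaces of vector bundles on curves, {\sl Math. Ann.} {\bf212} (1975), 215--248.

[H] Holla, Y. I.: Poincar\'e polynomial of the moduli spaces of parabolic bundles, {\sl Proc. Indian Acad. Sci. (Math. Sci.)} {\bf110} (2000), 233--261. Numbering follows the arXiv version of 1999.

[Kin] Kinjo, T.: Decomposition theorem for good moduli morphisms, arXiv:2407.06160.

[Kir] Kirwan, F.: Rational intersection cohomology of quotient varieties, {\sl Invent. Math.} {\bf86} (1986), 471--505.

[L-R] Laumon, G. and Rapoport, M.: The Langlands lemma and the Betti numbers of stacks of $G$-bundles on a curve, {\sl Internat. J. Math.} {\bf7} (1996), 29--45.

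[L-S] Liu, C.-C. M. and Schaffhauser, F.: Hodge numbers of moduli of principal bundles on a curve, arXiv:2605.30223.

[Lu1] Luna, D.: Slices \'etales, {\sl M\'em. Soc. Math. France} {\bf33} (1973), 81--105.

[Lu2] Luna, D.: Adh\'erences d'orbite et invariants, {\sl Invent. Math.} {\bf29} (1975), 231--238.

[Ma] Martin, S.: Symplectic quotients by a nonabelian group and by its maximal torus, arXiv:math/0001002.

[Me] Meinhardt, S.: Donaldson--Thomas invariants vs.\ intersection cohomology for categories of homological dimension one, arXiv:1512.03343.

[M\o] M{\o}ller, J. M.: Nilpotent spaces of sections, {\sl Trans. Amer. Math. Soc.} {\bf303} (1987), 733--741.

[M-R] Mozgovoy, S. and Reineke, M.: Intersection cohomology of moduli spaces of vector bundles over curves, arXiv:1512.04076.

[N] Nitsure, N.: Cohomology of the moduli of parabolic vector bundles, {\sl Proc. Indian Acad. Sci. (Math. Sci.)} {\bf95} (1986), 61--77.

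[R] Ramanathan, A.: Moduli for principal bundles over algebraic curves I, II, {\sl Proc. Indian Acad. Sci. (Math. Sci.)} {\bf106} (1996), 301--328, 421--449.

[Sa] Saito, M.: Mixed Hodge modules, {\sl Publ. RIMS} {\bf26} (1990), 221--333.

[Sch] Schwarz, G. W.: The topology of algebraic quotients, {\sl Progr. Math.} {\bf80} (1989), 135--151.

[Sta] Stanley, R.: Generalized $h$-vectors, intersection cohomology of toric varieties, and related results, {\sl Adv. Stud. Pure Math.} {\bf11} (1987), 187--213.

[Ste] Steinberg, R.: Endomorphisms of linear algebraic groups, {\sl Mem. Amer. Math. Soc.} {\bf80} (1968).

[S-T] Szenes, A. and Trapeznikova, O.: Intersection cohomology of type-A toric varieties, arXiv:2305.08780.

[Z] Zagier, D.: Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula, {\sl Israel Math. Conf. Proc.} {\bf9} (1996), 445--462.

}
\end{document}
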